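\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\bk}{\Bbbk}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\oL}{\operatorname{L}}
\newcommand{\oZ}{\operatorname{Z}}
\newcommand{\oY}{\operatorname{Y}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\od}{\,\mathrm{d}}
\newcommand{\bd}{\boldsymbol{\delta}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Zeros of Jacquet-Shalika integrals]{Common zeros and the range of local Jacquet-Shalika integrals}
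\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang, Liu, Sun and Tian have shown that the normalized Jacquet--Shalika integrals of an induced representation of $\GL_m$ have no common zero if the inducing exponents differ by less than $1/2$. We determine the common zeros, with multiplicities, for arbitrary exponents. Over an archimedean field the multiplicity is computed by linear algebra, and the zero locus of a principal series is an explicit union of affine subspaces, of codimensions $2$ and $3$ over $\BC$, and $2$ and $4$ over $\BR$. We also characterize the functions that are a single archimedean Jacquet--Shalika integral.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{JLST}, Jiang, Liu, Sun and Tian develop the local theory of the exterior square integrals of Jacquet and Shalika \cite{JS90}. Their main theorem gives holomorphy and a functional equation for all values of the inducing parameter, but non-vanishing only in a narrow range. In this paper, we settle the non-vanishing problem for all values of the parameter.

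\subsection{Induced representations and local factors}

Throughout, $\bk$ is a local field of characteristic zero, $|\cdot|$ is its normalized absolute value, $\psi$ is a nontrivial unitary character of $\bk$, and $\eta$ is a character of $\bk^\times$. For $m\in\BN=\{0,1,2,\dots\}$ we use the following notation:
\begin{itemize}
\item $G_m:=\GL_m(\bk)$, on which characters of $\bk^\times$ are evaluated through $\det$;
\item $N_m$ is the upper triangular unipotent subgroup, and $\psi_m(u):=\psi(\sum_i u_{i,i+1})$;
\item $M_m$ is the space of $m\times m$ matrices, and $\mathfrak q_m$ the upper triangular subspace;
\item $e_m:=(0,\dots,0,1)\in\bk^m$, and $\CS(\bk^m)$ is the Schwartz space.
\end{itemize}
Representations of $G_m$ are smooth and of finite length, and Casselman--Wallach if $\bk$ is archimedean. The symbol $\times$ denotes normalized induction from a block \emph{lower} triangular parabolic subgroup. We study the representations
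\begin{equation}\label{nt}
\pi_\lambda=\tau_1|\cdot|^{\lambda_1}\times\cdots\times\tau_r|\cdot|^{\lambda_r},\qquad \lambda=(\lambda_1,\dots,\lambda_r)\in\BC^r,
\end{equation}
of $G_m$, where the $\tau_i$ are irreducible, unitarizable and tempered. If $\bk$ is non-archimedean we assume, as in \cite{JLST}, that the cuspidal supports of the $\tau_i$ consist of characters of $\bk^\times$.

Let $\pi$ be of the form \eqref{nt}. Then $\dim\operatorname{Hom}_{N_m}(\pi,\psi_m)=1$, and the resulting space $\CW(\pi)$ of Whittaker functions is a quotient of $\pi$. Put $\phi_\pi:=\bigoplus_i\phi_{\tau_i}\otimes|\cdot|^{\lambda_i}$, where $\phi_{\tau_i}$ is the $L$-parameter of $\tau_i$. For such $\pi$, and for an irreducible $\pi$ with $L$-parameter $\phi_\pi$, we write
\[
\oL_\pi(s):=\oL(s,\wedge^2\phi_\pi\otimes\eta^{-1}),\qquad d(\pi,s_0):=\text{the order of the pole of $\oL_\pi$ at }s_0\in\BC.
\]

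\subsection{Jacquet-Shalika integrals}\label{sec:JS}

Put $n:=\lfloor m/2\rfloor$. Let $\sigma_m$ be the matrix of the permutation that sends $i$ to $2i-1$ and $n+i$ to $2i$ for $1\le i\le n$. For a Whittaker function $W$ on $G_m$ and $\phi\in\CS(\bk^n)$, define
\[
\oZ(s,W,\phi):=\int_{N_n\backslash G_n}\int_{\mathfrak q_n\backslash M_n}
W\left(\sigma_m\begin{bmatrix}g&Xg\\0&g\end{bmatrix}\right)\phi(e_ng)\,\overline\psi(\tr X)\,\eta^{-1}(g)|g|^s\od X\od g
\]
if $m=2n$, and
\begin{multline*}
\oZ(s,W,\phi):=\int_{N_n\backslash G_n}\int_{\mathfrak q_n\backslash M_n}\int_{\bk^n}
W\left(\sigma_m\begin{bmatrix}g&Xg&0\\0&g&0\\0&x&1\end{bmatrix}\right)\\
\cdot\phi(x)\,\overline\psi(\tr X)\,\eta^{-1}(g)|g|^{s-1}\od x\od X\od g
\end{multline*}
if $m=2n+1$. For $\pi=\pi_\lambda$ and $W\in\CW(\pi)$, put $\oZ^\circ(s,W,\phi):=\oZ(s,W,\phi)/\oL_\pi(s)$. We will use the following results of \cite[Theorem 1.1 and Corollary 2.7]{JLST}.
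\begin{itemize}
\item[(Z1)] The integrals converge absolutely in a right half-plane that depends only on $\pi$ and $\eta$, and they are bounded on the vertical strips in it.
\item[(Z2)] The function $\oZ^\circ(s,W,\phi)$ is entire in $s$ and continuous in $(s,W,\phi)$.
\item[(Z3)] There are linear bijections $W\mapsto W^*$ from $\CW(\pi)$ onto the $\overline\psi$-Whittaker model of $\breve\pi:=\tau_r^\vee|\cdot|^{-\lambda_r}\times\cdots\times\tau_1^\vee|\cdot|^{-\lambda_1}$, and $\phi\mapsto\widehat\phi$ of $\CS(\bk^n)$, such that
\[
\oZ^\circ(1-s,W^*,\widehat\phi)=\eta(-1)^{mn}\,\varepsilon(s,\wedge^2\phi_\pi\otimes\eta^{-1},\psi)\,\oZ^\circ(s,W,\phi),
\]
where the left-hand side is formed with $(\breve\pi,\eta^{-1},\overline\psi)$ in place of $(\pi,\eta,\psi)$.
\end{itemize}

\subsection{Common zeros of the normalized integrals}

The last part of \cite[Theorem 1.1]{JLST} states that the functions $\oZ^\circ(\cdot,W,\phi)$ have no common zero if
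\begin{equation}\label{old}
\max_i\Re(\lambda_i)<\min_i\Re(\lambda_i)+1/2.
\end{equation}
Our first result describes the common zeros with no condition on $\lambda$.

\begin{thm}\label{thm:main}
Let $\pi=\pi_\lambda$ be as in \eqref{nt}, with $\lambda\in\BC^r$ arbitrary.
\begin{enumerate}
\item The representation $\CW(\pi)$ is isomorphic to a standard module. In particular, it has a unique irreducible quotient, to be denoted by $\pi^\flat$.
\item The functions $\oZ(s,W,\phi)/\oL_{\pi^\flat}(s)$, where $W\in\CW(\pi)$ and $\phi\in\CS(\bk^n)$, are entire and have no common zero.
\item For every $s_0\in\BC$,
\[
\min_{W,\phi}\ \operatorname{ord}_{s=s_0}\oZ^\circ(s,W,\phi)=d(\pi,s_0)-d(\pi^\flat,s_0).
\]
\end{enumerate}
\end{thm}

The parameter of $\pi^\flat$ is obtained from \eqref{nt} by a finite sorting procedure (Section~\ref{sec:sort}).

\begin{cor}\label{cor:range}
The normalized integrals of $\pi_\lambda$ have no common zero if $\pi_\lambda$ is irreducible, or if
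\begin{equation}\label{new}
\Re(\lambda_i)<\Re(\lambda_j)+1\qquad\text{for all }i<j.
\end{equation}
The constant $1$ is optimal for $m\ge3$: if $\eta=1$, the normalized integrals of $|\cdot|\times1\times\cdots\times1$ have a common zero of order $m-2$ at $s=0$.
\end{cor}

\begin{rmk}
For trivial $\eta$, the case of a standard module in part (2) is due to Jo \cite[Theorem 5.14]{Jo20} when $\bk$ is non-archimedean. When $\bk$ is archimedean and $\eta$ is trivial, Jo and Yadav \cite{JY26} prove, by an induction that runs over standard modules, that $\oL_\pi$ is a finite sum of integrals for irreducible generic $\pi$. In Section~\ref{sec:main} we use their way of separating poles, which adapts an argument of Jacquet \cite{J09}. For non-archimedean $\bk$, Whittaker models of products have been related to standard modules by Droschl \cite{D26}, and we claim no novelty for part (1) in that case. Our main concern is with the representations $\pi_\lambda$ that are not isomorphic to standard modules, since these are the ones for which common zeros can occur.

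The assumption on cuspidal supports enters only through (Z1)--(Z3). If $\eta$ is a square, a twist makes it trivial, and part (1) together with Jo's theorem gives Theorem~\ref{thm:main} without that assumption (see also \cite{Ra26} for the $\varepsilon$-factors). We do not remove it for the other characters $\eta$.
\end{rmk}

\subsection{The zero locus in the archimedean case}\label{sec:locus}

Let $\bk=\BR$ or $\BC$. Every $\pi_\lambda$ is a quotient of a principal series $I(\xi):=\xi_1\times\cdots\times\xi_m$, and then the two have the same Whittaker model. So it is enough to compute $d(I(\xi)^\flat,s_0)$.

For a character $\chi$ of $\BC^\times$, write $\chi(z)=z^{a(\chi)}\bar z^{\,b(\chi)}$ and $w(\chi):=a(\chi)-b(\chi)\in\BZ$. For a character $\chi$ of $\BR^\times$, write $\chi(t)=t^{a(\chi)}$ for $t>0$. Fix $s_0\in\BC$ and put $\chi_{jl}:=\xi_j\xi_l\eta^{-1}|\cdot|^{s_0}$ for $j\ne l$. Let $v_1,\dots,v_m$ be the standard basis of $\BC^m$. We introduce the following objects:
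\begin{itemize}
\item $\CP_0$ (resp.\ $\CP_\infty$) is the set of pairs $\{j,l\}$ of distinct indices such that Tate's factor $\gamma(s,\xi_j\xi_l\eta^{-1},\psi)$ has a zero (resp.\ a pole) at $s_0$;
\item $i\rhd j$ means that $i<j$ and $\oL(s,\xi_j\xi_i^{-1})$ has a pole at $s=1$;
\item $\mathfrak x$ is the space of complex $m\times m$ matrices $x$ with $x_{ij}=0$ unless $i\rhd j$;
\item $A\subset\wedge^2\BC^m$ is spanned by the $v_j\wedge v_l$ with $a(\chi_{jl})\in-\BN$;
\item $B\subset\wedge^2\BC^m$ is spanned by the $v_j\wedge v_l$ with $b(\chi_{jl})\in-\BN$ if $\bk=\BC$, and by those for which $\chi_{jl}$ is an algebraic character $t\mapsto t^a$ ($a\in\BZ$) if $\bk=\BR$.
\end{itemize}

\begin{thm}\label{thm:locus}
Let $\bk=\BR$ or $\BC$, and let $\xi$ and $s_0$ be arbitrary.
\begin{enumerate}
\item With $\GL_m(\BC)$ acting on $\wedge^2\BC^m$ in the natural way,
\[
d(I(\xi)^\flat,s_0)=\min_{x\in\mathfrak x}\ \dim\bigl((1+x)A\cap B\bigr).
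\]
\item The normalized integrals of $I(\xi)$ all vanish at $s_0$ if and only if there are indices with $\{j,l\}\in\CP_0$, $\{i,k\}\in\CP_\infty$ and $i\rhd j$ that satisfy one of the following conditions:
\begin{itemize}
\item[(a)] $k=l$;
\item[(b)] $\bk=\BC$, the indices $i,j,k,l$ are distinct, $k\rhd l$, and $w(\chi_{il})\,w(\chi_{jk})>0$;
\item[(c)] $\bk=\BR$, and $k\rhd p\rhd l$ for an index $p$ such that $i,j,k,l,p$ are distinct.
\end{itemize}
\end{enumerate}
\end{thm}

\begin{rmk}
In the variables $(s_0,\xi)$, conditions (a), (b) and (c) define countable unions of affine subspaces of codimension $2$, $3$ and $4$, respectively. The last two cannot be dropped. Indeed, let $\eta=1$, $s_0=0$ and $2t\notin\BZ$, and let $\chi(u)=u^{-1}|u|^{-t}$. Then
\[
\xi=(|\cdot|^{t+1},|\cdot|^t,\chi|\cdot|,\chi)\quad\text{and}\quad
\xi=(|\cdot|^{t+1},|\cdot|^t,\chi|\cdot|^2,\chi|\cdot|,\chi)
\]
satisfy (b) over $\BC$ and (c) over $\BR$, respectively, and neither satisfies (a).

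Over $\BC$ every $\pi_\lambda$ is a principal series. Over $\BR$, if discrete series of $G_2$ occur in the $\tau_i$, the order of vanishing is given by part (1) and Theorem~\ref{thm:main} (3), but we do not reduce it to a list like that of part (2).
\end{rmk}

\subsection{The range of the archimedean integrals}

A meromorphic function $F$ on $\BC$ is called \emph{rapidly decreasing} if, for every $N\in\BN$, the function $s^NF(s)$ is bounded as $|\Im(s)|\to\infty$ in every vertical strip. Following \cite{J09}, let $\CL(\pi^\flat)$ be the space of rapidly decreasing $F$ such that $F/\oL_{\pi^\flat}$ is entire.

\begin{thm}\label{thm:range}
Let $\bk=\BR$ or $\BC$, let $m\ge2$, and let $\pi=\pi_\lambda$ with $\lambda$ arbitrary. Then
\[
\{\,\oZ(\cdot,W,\phi)\mid W\in\CW(\pi),\ \phi\in\CS(\bk^n)\,\}=\CL(\pi^\flat).
\]
\end{thm}

\begin{rmk}
No linear span is taken on the left-hand side, whereas \cite{JY26} works with finite sums of integrals. By Stirling's formula $\oL_{\pi^\flat}\in\CL(\pi^\flat)$, so this factor is always a single integral. The theorem is modeled on Jacquet's result \cite[Theorem 2.6]{J09} for Rankin--Selberg integrals of standard modules. The data $(W,\phi)$ that we produce are smooth, and we make no claim of finiteness under a maximal compact subgroup.
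\end{rmk}

\section{Some properties of Whittaker models}

\subsection{Preliminaries on standard modules}

The letter $\delta$ will denote an irreducible essentially square-integrable representation of some $G_k$ with $k\geq1$, and $e(\delta)$ the real number for which $\delta|\cdot|^{-e(\delta)}$ is unitarizable. For a sequence $\bd=(\delta_1,\dots,\delta_t)$ put $\pi(\bd):=\delta_1\times\cdots\times\delta_t$. Every representation \eqref{nt} has this form. We call $\pi(\bd)$ a \emph{standard module} if $e(\delta_1)\le\cdots\le e(\delta_t)$. We recall four facts.
\begin{itemize}
\item[(S1)] A standard module has a unique irreducible quotient, whose parameter is $\bigoplus_i\phi_{\delta_i}$. It maps isomorphically onto its Whittaker model (\cite{JS83}, \cite[Section 2]{J09}).
\item[(S2)] Every irreducible generic representation is a standard module (\cite{V78,Z80}).
\item[(S3)] A standard module $\pi$ is irreducible if and only if $\oL(s,\phi_\pi\otimes\phi_\pi^\vee)$ is holomorphic at $s=1$ (\cite{SV80,Z80}; see also \cite[Section 5]{CS98}).
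\item[(S4)] Let $\pi=\delta_1\times\cdots\times\delta_t$ be a standard module of $G_m$ with $t\ge2$, and let $\pi'=\delta_1\times\cdots\times\delta_{t-1}$, a representation of $G_k$. Given $W'\in\CW(\pi')$ and $\Phi\in\CS(\bk^k)$, there is $W\in\CW(\pi)$ with
\[
W(\diag(g,1_{m-k}))=W'(g)\,\Phi(e_kg)\,|g|^{(m-k)/2},\qquad g\in G_k
\]
(\cite[Proposition 9.1]{JPSS83}, \cite[Proposition 14.1]{J09}).
\end{itemize}
We will also use that the $L$-factor of a tempered parameter has no pole in $\Re(s)>0$.

The Dixmier--Malliavin theorem \cite{DM78} states that every vector in a smooth Fr\'echet representation of a Lie group $R$ is a finite sum of vectors $\int_R\alpha(r)\,r\cdot v\od r$ with $\alpha\in C_c^\infty(R)$. We use the same name for its trivial non-archimedean analogue.

\subsection{Sorting}\label{sec:sort}

Suppose that $e(\delta_i)>e(\delta_{i+1})$. Then $\delta_i^\vee\times\delta_{i+1}^\vee$ is a standard module, and its irreducible subrepresentations are generic by (S1). Hence $\delta_i\times\delta_{i+1}$ has an irreducible generic quotient. By (S2) this quotient is a standard module $\delta'_1\times\cdots\times\delta'_{t'}$. A \emph{move} consists in replacing the terms $\delta_i,\delta_{i+1}$ of $\bd$ by $\delta'_1,\dots,\delta'_{t'}$.

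\begin{prp}\label{prop:sort}
Every succession of moves starting from $\bd$ terminates. If $\bd^\flat$ is the final sequence, then $\pi(\bd^\flat)$ is a standard module, and
\[
\CW(\pi(\bd))=\CW(\pi(\bd^\flat))\cong\pi(\bd^\flat).
\]
\end{prp}

\begin{proof}
Let $\bd'$ result from $\bd$ by one move. Since induction is exact, $\pi(\bd')$ is a quotient of $\pi(\bd)$. A nonzero Whittaker functional on $\pi(\bd')$ pulls back to one on $\pi(\bd)$, so the two Whittaker models coincide.

If $\delta_i\times\delta_{i+1}$ is reducible, then $\pi(\bd')$ has smaller length than $\pi(\bd)$. Otherwise $\delta_i\times\delta_{i+1}\cong\delta_{i+1}\times\delta_i$ and the move is a transposition. It then preserves the length and lowers the number of pairs $j<l$ with $e(\delta_j)>e(\delta_l)$. So the process stops, necessarily at a standard module, and (S1) applies.
\end{proof}

Moves preserve the cuspidal support, so $\pi(\bd^\flat)$ is of the form \eqref{nt} if $\pi(\bd)$ is.

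\subsection{Descent of the integrals}\label{sec:descent}

For a function $W$ on $G_k$ with $k\ge1$, define a function on $G_{k-1}$ by $W^\downarrow(g):=|g|^{-1/2}W(\diag(g,1))$. Given $\pi$ as in \eqref{nt}, put
\[
\CW_m:=\CW(\pi),\qquad \CW_{k-1}:=\{W^\downarrow\mid W\in\CW_k\}\quad(1\le k\le m).
\]
The group $G_k$ acts on $\CW_k$ by right translations. By lifting to $\CW_m$, we see that the Dixmier--Malliavin theorem applies to the action of any closed algebraic subgroup of $G_k$.

We allow the constant function $\mathbf 1$ in place of $\phi$ in the integrals of Section~\ref{sec:JS}. For $\Phi\in\CS(\bk^k)$ put $(W\Phi)(g):=W(g)\Phi(e_kg)$. Comparison of the integrands gives
\begin{equation}\label{absorb}
\oZ(s,W\Phi,\mathbf 1)=\oZ(s,W,\phi),\qquad\text{where }\phi(v)=\begin{cases}\Phi(0,v),&k\text{ even},\\ \Phi(0,v,1),&k\text{ odd}.\end{cases}
\end{equation}
Every $\phi\in\CS(\bk^{\lfloor k/2\rfloor})$ arises in this way.

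For $q\in\BN$ and $x\in\bk^q$, put
\[
\bar u_x:=\begin{bmatrix}1_q&&\\&1_q&\\&x&1\end{bmatrix},\quad
\varsigma_q:=\begin{bmatrix}1_q&&\\&0&1_q\\&1&0\end{bmatrix},\quad
R_q:=\left\{\begin{bmatrix}1_q&0\\v&a\end{bmatrix}\in G_{q+1}\right\},
\]
and write $g^\dag:=\diag(g,g)$. If $k=2q+1$, then by definition
\begin{equation}\label{odd}
\oZ(s,W,\phi)=\int_{\bk^q}\oZ\bigl(s,(\bar u_x\cdot W)^\downarrow,\mathbf 1\bigr)\,\phi(x)\od x.
\end{equation}
If $k=2q+2$, then for a suitable right Haar measure on $R_q$,
\begin{equation}\label{even}
\oZ(s,W,\phi)=\int_{R_q}\oZ\bigl(s,\varsigma_q\cdot(r^\dag\cdot W)^\downarrow,\mathbf 1\bigr)\,\phi(e_{q+1}r)\,\eta^{-1}(r)|r|^s\od r.
\end{equation}
This identity is in \cite[Section 4.3.1]{JLST}. It results from $\sigma_k=\diag(\sigma_{k-1}\varsigma_q,1)$ and the substitutions $g=\diag(g_1,1)r$ and $X=\left[\begin{smallmatrix}X_1&0\\xg_1^{-1}&0\end{smallmatrix}\right]$, each of which contributes a factor $|g_1|^{-1}$. Both \eqref{odd} and \eqref{even} are changes of variables, so their two sides converge absolutely at the same time.

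\begin{lem}\label{lem:descent}
Let $L_0$ be a nonzero meromorphic function on $\BC$. Call an integral regular if it converges absolutely in the half-plane of {\rm (Z1)} and its quotient by $L_0$ extends to an entire function. If $\oZ(s,W,\phi)$ is regular for all $W\in\CW_m$ and all $\phi$, then $\oZ(s,W,\mathbf 1)$ is regular for all $0\le k<m$ and $W\in\CW_k$.
\end{lem}

\begin{proof}
Suppose that $\oZ(s,W,\phi)$ is regular for all $W\in\CW_k$ and all $\phi$, where $1\le k\le m$. We first show that $\oZ(s,\cdot,\mathbf 1)$ is regular on $\CW_{k-1}$. If $k$ is odd, this follows from \eqref{odd} and the Dixmier--Malliavin theorem for the group of the $\bar u_x$.

Let $k=2q+2$. The map $r\mapsto e_{q+1}r$ identifies $R_q$ with an open subset of $\bk^{q+1}$. Given $\alpha\in C_c^\infty(R_q)$, define $\phi_z\in C_c^\infty(\bk^{q+1})$ for $z\in\BC$ by $\phi_z(e_{q+1}r):=\alpha(r)\eta(r)|r|^{-z}$. By \eqref{even},
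\[
\oZ(s,\varsigma_q\cdot W_\alpha^\downarrow,\mathbf 1)=\oZ(s,W,\phi_s),\qquad\text{where }W_\alpha:=\int_{R_q}\alpha(r)\,r^\dag\cdot W\od r,
\]
and the left-hand side converges absolutely. The function $\oZ(s,W,\phi_z)/L_0(s)$ is holomorphic on $\BC^2$. In the non-archimedean case this is clear, because $|r|$ takes finitely many values on the support of $\alpha$. In the archimedean case, consider the map $\phi\mapsto\oZ(\cdot,W,\phi)/L_0$ from the Fr\'echet space of smooth functions supported in a fixed compact set to that of entire functions. Its graph is closed by absolute convergence, so it is continuous, and $z\mapsto\phi_z$ is holomorphic. Now set $z=s$, and note that the $W_\alpha$ span $\CW_k$.

Next, the operator $\int_{\bk^{k-1}}\Phi'(z)\left[\begin{smallmatrix}1_{k-1}&{}^tz\\0&1\end{smallmatrix}\right]\od z$ on $\CW_k$, where $\Phi'$ is a Schwartz function, replaces $W^\downarrow$ by $W^\downarrow\Phi$, with $\Phi$ the Fourier transform of $\Phi'$. Thus $\CW_{k-1}$ is stable under $W\mapsto W\Phi$. By \eqref{absorb}, $\oZ(s,W,\phi)$ is regular for all $W\in\CW_{k-1}$ and all $\phi$. The lemma follows by descending induction.
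\end{proof}

\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:range}}\label{sec:main}

Part (1) of Theorem~\ref{thm:main} is Proposition~\ref{prop:sort}, and part (3) follows from part (2), since $L$-factors have no zeros. By Proposition~\ref{prop:sort}, it suffices to prove part (2) for a standard module $\pi=\delta_1\times\cdots\times\delta_t$. In this case $\oL_{\pi^\flat}=\oL_\pi$, so the quotients are entire by (Z2).

We prove that they have no common zero by induction on $t$, for all $\eta$ and $\psi$ at once. The case $t=0$ is trivial. Let $t\ge1$, and suppose that $s_0$ is a common zero. Then Lemma~\ref{lem:descent} applies with $L_0(s)=(s-s_0)\oL_\pi(s)$. Put $\pi'=\delta_1\times\cdots\times\delta_{t-1}$. By (S4) and \eqref{absorb}, or because $\CW_0=\BC$ if $t=1$, every integral of $\pi'$ is an entire multiple of $L_0$. By the induction hypothesis, $s_0$ is therefore a pole of
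\[
\frac{\oL_\pi(s)}{\oL_{\pi'}(s)}=\oL(s,\wedge^2\phi_{\delta_t}\otimes\eta^{-1})\prod_{i<t}\oL(s,\phi_{\delta_i}\otimes\phi_{\delta_t}\otimes\eta^{-1}).
\]
As $e(\delta_1)$ is the smallest exponent, this gives
\[
\Re(s_0)+e(\delta_1)+e(\delta_t)-e(\eta)\le0.
\]
By (Z3), $1-s_0$ is a common zero for $(\breve\pi,\eta^{-1},\overline\psi)$, and $\breve\pi=\delta_t^\vee\times\cdots\times\delta_1^\vee$ is again standard. The same argument gives
\[
1-\Re(s_0)-e(\delta_t)-e(\delta_1)+e(\eta)\le0.
\]
The sum of the two inequalities is $1\le0$. This contradiction proves Theorem~\ref{thm:main}.

We turn to Corollary~\ref{cor:range}. If $\pi_\lambda$ is irreducible, then $\pi_\lambda^\flat\cong\pi_\lambda$. By (S3), a move with $e(\delta_i)-e(\delta_{i+1})<1$ is a transposition, and it creates no new inversion. So under \eqref{new} all moves are transpositions, and $\oL_{\pi_\lambda^\flat}=\oL_{\pi_\lambda}$.

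Finally, let $\pi=|\cdot|\times1\times\cdots\times1$ and $\eta=1$. The generic quotient of $|\cdot|\times1$ is the twist by $|\cdot|^{1/2}$ of the Steinberg representation, which is tempered. After this first move, all moves are transpositions. Hence $d(\pi^\flat,0)=\binom{m-2}2$, while $d(\pi,0)=\binom{m-1}2$. The difference is $m-2$.

\section{Proof of Theorem \ref{thm:locus}}

In this section $\bk=\BR$ or $\BC$. We view $L$-parameters geometrically, as in \cite{ABV92}. Proposition~\ref{prop:generic} below says, in effect, that $\phi_{\pi^\flat}$ behaves as the generic extension of the $\phi_{\delta_i}$. It is an archimedean counterpart of the use in \cite{D26} of generic extensions of quiver representations \cite{Re01}.

\subsection{Parameters and pairs of subspaces}

Let $(\rho,V)$ be a finite-dimensional semisimple representation of the Weil group $W_\BC=\BC^\times$ or $W_\BR=\BC^\times\sqcup\mathbf j\BC^\times$. Let $V^{a,b}$ be the subspace on which $z\in\BC^\times$ acts by $z^a\bar z^{\,b}$. We equip $V$ with the grading and the filtration
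\[
V_c:=\bigoplus_{a\in c,\ b}V^{a,b}\quad(c\in\BC/\BZ),\qquad F_a:=\bigoplus_{a'\in a-\BN,\ b}V^{a',b}\quad(a\in\BC),
\]
and with a \emph{second structure}, defined as follows. If $\bk=\BC$, it is the filtration $F'_b:=\bigoplus_{a,\ b'\in b-\BN}V^{a,b'}$. If $\bk=\BR$, it is the operator $y$ that equals $e^{\pi\sqrt{-1}\,a}\rho(\mathbf j)$ on $V^{a,b}$; note that $y^2$ is the scalar $e^{2\pi\sqrt{-1}\,c}$ on $V_c$. These constructions commute with direct sums, tensor operations and duals. Put
\[
A(\rho):=F_0,\qquad B(\rho):=\begin{cases}F'_0,&\bk=\BC,\\ \ker(y-1),&\bk=\BR.\end{cases}
\]
Both are subspaces of the component $V_\BZ$ of the trivial class.

\begin{lem}\label{lem:poles}
The order of the pole of $\oL(s,\rho)$ at $s=0$ is $\dim(A(\rho)\cap B(\rho))$. The order of the pole of $\oL(s,\rho^\vee)$ at $s=1$ is $\dim V_\BZ/(A(\rho)+B(\rho))$.
\end{lem}

\begin{proof}
We may assume that $\rho$ is irreducible, and that $V=V_\BZ$, since otherwise all four numbers vanish. If $\rho$ is the character $z^a\bar z^{\,b}$ of $W_\BC$, or the representation of $W_\BR$ induced from it with $a\neq b$, then $\oL(s,\rho)=\Gamma_\BC(s+\max(a,b))$. The first pole occurs if and only if $a,b\le0$, and the second if and only if $a,b\ge1$. This agrees with the assertion, because in the induced case $B(\rho)$ is a line different from $V^{a,b}$ and $V^{b,a}$. If $\rho=\operatorname{sgn}^\epsilon|\cdot|^a$ with $\epsilon\in\{0,1\}$, then $\oL(s,\rho)=\Gamma_\BR(s+a+\epsilon)$ and $y=(-1)^{a+\epsilon}$. The first pole occurs if and only if $a\le0$ and $y=1$, and the second if and only if $a\ge1$ and $y=-1$.
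\end{proof}

Let $H:=\prod_c\GL(V_c)$, and let $Q$ and $K$ be the stabilizers in $H$ of $F$ and of the second structure. Their Lie algebras are
\[
\mathfrak h=(\operatorname{End}V)_\BZ,\qquad\mathfrak q=A(\rho\otimes\rho^\vee),\qquad\mathfrak k=B(\rho\otimes\rho^\vee).
\]

\subsection{Proof of Theorem \ref{thm:locus} (1)}

Given a sequence $\bd$, take $\rho=\bigoplus_i\phi_{\delta_i}$, acting on $V=\bigoplus_iV^{(i)}$. Let $U\subset H$ be the block upper triangular unipotent subgroup. For $g\in H$ put
\[
f(g):=\dim\bigl(gA(\theta)\cap B(\theta)\bigr),\qquad\text{where }\theta:=\wedge^2\rho\otimes\eta^{-1}|\cdot|^{s_0}.
\]
The function $f$ is left $K$-invariant and right $Q$-invariant. It is upper semicontinuous in the Zariski topology, so its minimum on an irreducible subvariety of $H$ equals its minimum on any dense subset of that subvariety. By Lemma~\ref{lem:poles},
\begin{equation}\label{noext}
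\operatorname{Hom}(V^{(j)},V^{(i)})_\BZ=A(\phi_{\delta_i}\otimes\phi_{\delta_j}^\vee)+B(\phi_{\delta_i}\otimes\phi_{\delta_j}^\vee)\qquad\text{if }e(\delta_i)\le e(\delta_j).
\end{equation}

\begin{prp}\label{prop:generic}
It holds that $d(\pi(\bd)^\flat,s_0)=\min_Uf$.
\end{prp}

\begin{proof}
If $\pi(\bd)$ is standard, then \eqref{noext} shows that the multiplication map from $(U\cap K)\times(U\cap Q)$ to $U$ has surjective differential at the identity, hence dense image. So $\min_Uf=f(1)$, and Lemma~\ref{lem:poles} gives the result. It remains to show that $\min_Uf$ is unchanged by a move.

Consider a move at $\delta_i,\delta_{i+1}$. Let $\rho'=\phi_{\delta_i}\oplus\phi_{\delta_{i+1}}$, acting on $V'=V^{(i)}\oplus V^{(i+1)}$, and let $\rho''$ be the parameter of the generic quotient. Let $H',Q',K'$ be the groups attached to $\rho'$, viewed as subgroups of $H,Q,K$. Write $U=U_1U'$, where $U'=U\cap H'$, and $U_1$ is the block unipotent subgroup for the decomposition of $V$ in which $V'$ is a single block. By \eqref{noext}, applied to the two diagonal blocks and the lower block of $\operatorname{End}V'$, the set $K'U'Q'$ is dense in $H'$. Since $H'$ normalizes $U_1$, the set $K'UQ'$ is dense in $U_1H'$. Thus
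\begin{equation}\label{coarse}
\min_Uf=\min_{U_1H'}f.
\end{equation}
For $\rho''$ we have $\mathfrak h=\mathfrak k+\mathfrak q$, by (S3) and Lemma~\ref{lem:poles}. Hence the analogue of \eqref{coarse}, with $\rho''$ as a single block, holds for the new sequence.

The representations with parameters $\rho'$ and $\rho''$ are subquotients of $\delta_i\times\delta_{i+1}$. So they have the same infinitesimal character, which means that $\rho'$ and $\rho''$ have the same multiset of exponents $a$ and the same multiset of exponents $b$. Moreover, $\gamma(s,\rho'\otimes\chi,\psi)=\gamma(s,\rho''\otimes\chi,\psi)$ for every character $\chi$, by the multiplicativity of Godement--Jacquet factors \cite{J79}. If $\bk=\BR$ and $e(\chi)$ is sufficiently negative, Lemma~\ref{lem:poles} shows that the order of this function at $s=0$ is the multiplicity of $\chi(-1)e^{-\pi\sqrt{-1}\,a(\chi)}$ as an eigenvalue of $y$. So the semisimple operators $y$ of $\rho'$ and $\rho''$ are conjugate.

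For either field, we can therefore identify the space of $\rho''$ with $V'$ in such a way that the gradings and the second structures agree, and the filtration of $\rho''$ is $g_0F$ for some $g_0\in H'$. The function attached to the new sequence is then $g\mapsto f(gg_0)$, which has the same minimum on $U_1H'$ as $f$.
\end{proof}

From now on $\bd=\xi$ and $V=\BC^m$. Then $A(\theta)=A$ and $B(\theta)=B$. By Lemma~\ref{lem:poles}, a matrix unit $E_{ij}\in\mathfrak h$ with $i<j$ lies in $\mathfrak k$ or in $\mathfrak q$ unless $i\rhd j$. So $(U\cap K)(1+\mathfrak x)(U\cap Q)$ is dense in $U$, and Theorem~\ref{thm:locus} (1) follows.

Let $D\subset\wedge^2V$ be the span of the $v_j\wedge v_l$ with $a(\chi_{jl})\in\BZ$. It is stable under $H$. By Lemma~\ref{lem:poles}, $\CP_0$ indexes the basis vectors of $D$ that lie in both $A$ and $B$, and $\CP_\infty$ indexes those that lie in neither. In view of Theorem~\ref{thm:main} (3), it remains to decide when
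\begin{equation}\label{drop}
\dim\bigl((1+x)A\cap B\bigr)<\#\CP_0\qquad\text{for some }x\in\mathfrak x.
\end{equation}

\subsection{Proof of Theorem \ref{thm:locus} (2): the complex case}

Here $i\rhd j$ means that $i<j$ and that $a(\xi_i)-a(\xi_j)$ and $b(\xi_i)-b(\xi_j)$ are positive integers. This relation is transitive. Note that $w(\chi_{jl})<0$ if $v_j\wedge v_l\in A\setminus B$, and $w(\chi_{jl})>0$ if $v_j\wedge v_l\in B\setminus A$.

Order the vectors $v_j\wedge v_l$ by decreasing $j+l$, breaking ties arbitrarily. Then $u=1+x$ preserves the first term of every vector, so the first term of a nonzero vector of $uA\cap B$ lies in $A\cap B$. Consequently, if $\wedge^2V$ is decomposed into $u$-stable summands spanned by basis vectors, no summand contributes more to $\dim(uA\cap B)$ than to $\dim(A\cap B)$.

Suppose that (a) holds, and take $x=E_{ij}$. Both $A$ and $B$ meet the summand $\langle v_i,v_j\rangle\wedge v_l$ in the line through $v_j\wedge v_l$, and $u$ moves this line. So \eqref{drop} holds.

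Suppose that (b) holds and that (a) holds for no choice of indices. Then $\{i,l\}$ and $\{j,k\}$ lie in neither $\CP_0$ nor $\CP_\infty$. By the sign condition, $v_i\wedge v_l$ and $v_j\wedge v_k$ lie both in $A\setminus B$ or both in $B\setminus A$. Take $x=E_{ij}+E_{kl}$, and consider the summand $\langle v_i,v_j\rangle\wedge\langle v_k,v_l\rangle$. One of $A,B$ meets it in the line through $v_j\wedge v_l$. The other meets it in the hyperplane where the coefficient of $v_i\wedge v_k$ vanishes. That coefficient is $1$ in $u^{\pm1}(v_j\wedge v_l)$, so \eqref{drop} holds.

Conversely, suppose that (a) and (b) hold for no choice of indices. Fix $u=1+x$ and $\{j,l\}\in\CP_0$. It suffices to find a vector in $uA\cap B$ with first term $v_j\wedge v_l$. Partition $I=\{i\mid i\rhd j\}$ and $J=\{k\mid k\rhd l\}$ by
\[
I_A:=\{i\in I\mid v_i\wedge v_l\in A\},\quad I_B:=I\setminus I_A,
\]
\[
J_B:=\{k\in J\mid v_j\wedge v_k\in B\},\quad J_A:=J\setminus J_B.
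\]
By transitivity, the vectors $uv_i$ ($i\in I_A$) and $v_i$ ($i\in I_B$) form a basis of $\langle v_i\mid i\in I\rangle$, and this space contains $uv_j-v_j$. The same holds for $l$ and $J$. So there are vectors
\begin{align*}
v'_j&\in u\bigl(v_j+\langle v_i\mid i\in I_A\rangle\bigr)\cap\bigl(v_j+\langle v_i\mid i\in I_B\rangle\bigr),\\
v'_l&\in u\bigl(v_l+\langle v_k\mid k\in J_A\rangle\bigr)\cap\bigl(v_l+\langle v_k\mid k\in J_B\rangle\bigr),
\end{align*}
and $v'_j\wedge v'_l$ has first term $v_j\wedge v_l$.

We claim that $v_i\wedge v_k\in A$ for all $i\in\{j\}\cup I_A$ and $k\in\{l\}\cup J_A$. This is clear if $k=l$ or $k=i$. Otherwise $v_j\wedge v_k\notin B$, so $k\ne j$ and $v_i\wedge v_k\notin B$. If the claim fails, then $\{i,k\}\in\CP_\infty$, and there are three cases.
\begin{itemize}
\item If $i=l$, then $k\rhd l\rhd j$, and the pairs $\{j,l\},\{k,l\}$ satisfy (a).
\item If $i\ne l$ and $v_i\wedge v_l\in B$, then the pairs $\{l,i\},\{k,i\}$ satisfy (a).
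\item In the remaining case, $i,j,k,l$ are distinct and $v_i\wedge v_l\in A\setminus B$. Since (a) fails, $v_j\wedge v_k\in A\setminus B$ as well. So (b) holds.
\end{itemize}
Each case is excluded. This proves the claim, and hence $v'_j\wedge v'_l\in uA$. On exchanging $(j,I,A)$ with $(l,J,B)$, the same argument gives $v'_j\wedge v'_l\in B$. This completes the proof in the complex case.

\subsection{Proof of Theorem \ref{thm:locus} (2): the real case}

Write $yv_i=y_iv_i$. Here $i\rhd j$ means that $i<j$, that $a(\xi_i)-a(\xi_j)$ is a positive integer, and that $y_i=-y_j$. Thus a chain $i\rhd\cdots\rhd j$ of odd length implies $i\rhd j$.

The element $1+x$ acts on $\wedge^2V$ by $1+S+T$, where $S=x\otimes1+1\otimes x$ and $T=x\otimes x$. Let $B'$ be the span of the basis vectors of $D$ outside $B$. As $x$ anticommutes with $y$, the operator $S$ maps $B$ into $B'$ and $B'$ into $B$, while $T$ is nilpotent and preserves both. For $v\in A\cap B$ and $v'\in A\cap B'$ we therefore have
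\[
(1+S+T)(v+v')\in B\iff v'=-(1+T)^{-1}Sv.
\]
Hence $\#\CP_0-\dim((1+x)A\cap B)$ is the rank of the $\CP_\infty\times\CP_0$ block of the matrix
\[
(1+T)^{-1}S=\sum_{t\ge0}(-1)^tT^tS.
\]
The summands are homogeneous in $x$ of different degrees. So \eqref{drop} holds if and only if, for some $t\ge0$, $\{j,l\}\in\CP_0$ and $\{i,k\}\in\CP_\infty$, the coefficient of $v_i\wedge v_k$ in
\begin{equation}\label{coef}
x^{t+1}v_j\wedge x^tv_l+x^tv_j\wedge x^{t+1}v_l
\end{equation}
is a nonzero polynomial on $\mathfrak x$. Under (a) this is so with $t=0$, as we see by taking $x=E_{ij}$. Under (c) it is so with $t=1$, as we see by taking $x=E_{ij}+E_{kp}+E_{pl}$.

Conversely, suppose that such a coefficient is nonzero, and that (a) and (c) hold for no choice of indices. After relabeling within the two pairs, there are a chain $i\rhd\cdots\rhd j$ of odd length and a chain $k\rhd\cdots\rhd l$ of even length, the two lengths being $t$ and $t+1$ in some order. In particular $i\rhd j$. Each of the equalities $k=l$, $k=j$, $i=l$ would give (a), the last two by concatenating the chains. So $i,j,k,l$ are distinct.

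Since (c) fails, every $p$ with $k\rhd p\rhd l$ lies in $\{i,j\}$. As $y_p=-y_l$ and $y_i\ne y_j$, there is exactly one such $p$. Thus the even chain has length $2$, and the odd chain has length $1$ or $3$.

Suppose that $p=i$. Then $i\rhd l$ and $k\rhd i\rhd j$. By the same argument with $j$ and $l$ exchanged, $i$ is the only index $p'$ with $k\rhd p'\rhd j$. This excludes a chain $i\rhd j_2\rhd j_1\rhd j$, for which $j_1$ would be another. So $t=1$, and the coefficient in \eqref{coef} is
\[
x_{ij}(x^2)_{kl}-(x^2)_{kj}x_{il}=x_{ij}x_{ki}x_{il}-x_{ki}x_{ij}x_{il}=0.
\]

Suppose that $p=j$. Then $k\rhd j$ and $i\rhd j\rhd l$. With $i$ and $k$ exchanged, we find that $j$ is the only index $p'$ with $i\rhd p'\rhd l$. This again excludes a chain $i\rhd j_2\rhd j_1\rhd j$, for which $j_2$ would be another. So $t=1$, and the coefficient is
\[
x_{ij}(x^2)_{kl}-x_{kj}(x^2)_{il}=x_{ij}x_{kj}x_{jl}-x_{kj}x_{ij}x_{jl}=0.
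\]
Both cases contradict the assumption. This completes the proof of Theorem~\ref{thm:locus}.

\section{Proof of Theorem \ref{thm:range}}

In this section $\bk=\BR$ or $\BC$, and $m\ge2$. We abbreviate $\CW=\CW(\pi)$, $L=\oL_{\pi^\flat}$ and $\CL=\CL(\pi^\flat)$. Choose $t_0>0$ such that all poles of $L$ satisfy $|\Im(s)|<t_0$. Then $\CL$ is a Fr\'echet space for the seminorms
\[
\sup_{|s|\le N}|F(s)/L(s)|+\sup_{|\Re(s)|\le N,\ |\Im(s)|\ge t_0}|s^NF(s)|,\qquad N\in\BN.
\]
Let $\CL_0$ be the Fr\'echet algebra of rapidly decreasing entire functions. By Fourier inversion and a shift of contour, every $h\in\CL_0$ has the form $\int_\BR\beta(t)e^{ts}\od t$, where $\beta$ and its derivatives are $O(e^{-N|t|})$ for all $N$.

\subsection{Factorization and interpolation}

\begin{lem}\label{lem:weight}
Let $f_1,f_2,\ldots$ be nonnegative functions on $\BR^d$, each of which is $O((1+\|x\|)^{-N})$ for all $N$. There are a function $\omega$ on $\BR^d$ and an entire function $\Omega$ on $\BC^d$ such that:
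\begin{itemize}
\item $\omega\ge0$ is $1$-Lipschitz, $\omega(0)=0$, and $\omega(x)/\log\|x\|\to\infty$ as $\|x\|\to\infty$;
\item $e^{N\omega}f_j$ is bounded for all $N$ and $j$;
\item $\Omega(z)-\omega(\Re(z))$ is bounded on every set where $\Im(z)$ is bounded.
\end{itemize}
\end{lem}

\begin{proof}
Choose an increasing sequence $r_k\ge k$ such that $f_j(x)\le\|x\|^{-k^2}$ whenever $j\le k$ and $\|x\|\ge r_k$. Put $\omega(x):=\sum_{k\ge1}\max(0,\log(\|x\|/r_k))$. For $r_k<\|x\|<r_{k+1}$ we have $\omega(x)\le k\log\|x\|$, and the radial derivative of $\omega$ is $k/\|x\|\le1$. The first two assertions follow. For the third, put
\[
\Omega(z):=\int_{\BR^d}\omega(u)\,e^{-\pi\sum_i(z_i-u_i)^2}\od u.
\]
The kernel has integral $1$, so $|\Omega(z)-\omega(\Re(z))|\le e^{\pi\|\Im(z)\|^2}\int\|u\|e^{-\pi\|u\|^2}\od u$.
\end{proof}

The next lemma is a variant of the classical factorization of Schwartz functions (see \cite{Vo84}).

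\begin{lem}\label{lem:factor}
Let $\overline U\cong\BR^d$ be a commutative unipotent algebraic subgroup of $G_m$. For $\kappa\in\CS(\overline U)$ and $W\in\CW$, put $\kappa*W:=\int_{\overline U}\kappa(x)\,x\cdot W\od x$. Every element of $\CW$ has the form $\kappa*W$ with $\kappa(x)=O(e^{-2\|x\|})$.
\end{lem}

\begin{proof}
Write the element as a finite sum $\sum_i\alpha_i*W_i$ with $\alpha_i\in C_c^\infty(\overline U)$. Apply Lemma~\ref{lem:weight} to the absolute values of all derivatives of the Fourier transforms $\widehat\alpha_i$. By Cauchy's estimates, the derivatives of $\Omega$ of positive order are bounded on $\BR^d$. So there are Schwartz functions $\kappa$ and $\beta_i$ with $\widehat\kappa=e^{-\Omega}$ and $\widehat\beta_i=e^{\Omega}\widehat\alpha_i$. Take $W=\sum_i\beta_i*W_i$. The bound on $\kappa$ follows by shifting the contour in the inversion formula.
\end{proof}

By a \emph{Mellin family} $(E,\Theta)$ we mean a smooth Fr\'echet representation $E$ of $\BR$, together with a linear map $\Theta$ from $E$ to meromorphic functions, such that:
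\begin{itemize}
\item for each continuous seminorm $p$ there are $N$ and a continuous seminorm $p'$ with $p(t\cdot v)\le e^{N|t|}p'(v)$;
\item $v\mapsto\Theta v/L$ is a continuous map into the space of entire functions;
\item $\Theta(t\cdot v)(s)=e^{ts}\,\Theta v(s)$.
\end{itemize}
Integration against the functions $\beta$ above shows that $\Theta(E)$ is an $\CL_0$-module. By the Dixmier--Malliavin theorem,
\begin{equation}\label{DM}
\Theta(E)\text{ is spanned by the products }h\cdot\Theta v\quad(h\in\CL_0,\ v\in E).
\end{equation}

\begin{prp}\label{prop:onto}
Let $(E,\Theta)$ be a Mellin family with $\Theta(E)\subset\CL$, such that the functions $\Theta v/L$ have no common zero. Let $F\in\CL$ and $v_0\in E$, and let $\omega$ be a function on $\BR$ with the first property in Lemma~\ref{lem:weight}. Assume that
\[
F(s)=O\bigl(e^{-3\omega(\Im(s))}\bigr)\qquad\text{and}\qquad 1/\Theta v_0(s)=O\bigl(e^{2\omega(\Im(s))}\bigr)
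\]
as $|\Im(s)|\to\infty$ in every vertical strip. Then $F\in\Theta(E)$.
\end{prp}

\begin{proof}
The entire function $\Theta v_0/L$ has finitely many zeros in each vertical strip. Consider the continuous functionals $\ell_{z,k}(v):=(\Theta v/L)^{(k)}(z)$, where $z$ runs over these zeros and $k$ is less than the multiplicity of $z$. Let $\ell=\sum c_{z,k}\ell_{z,k}$ be a finite linear combination. Then $t\mapsto\ell(t\cdot v)$ is an exponential polynomial. If $z$ occurs in $\ell$, and $k$ is maximal with $c_{z,k}\ne0$, the coefficient of $t^ke^{tz}$ is $c_{z,k}(\Theta v/L)(z)$, which is nonzero for some $v$. So the $\ell_{z,k}$ are linearly independent. Moreover, if $\ell$ is bounded by a multiple of a continuous seminorm $p$, then $\ell(t\cdot v)=O(e^{N|t|})$ with $N$ depending only on $p$. Hence only the finitely many zeros with $|\Re(z)|\le N$ occur in $\ell$.

Eidelheit's theorem \cite[Theorem 26.27]{MV97} states that countably many linearly independent continuous functionals on a Fr\'echet space take arbitrary prescribed values, provided that, for each continuous seminorm $p$, the $p$-bounded elements of their span form a finite-dimensional space. So there is $v_1\in E$ such that $\Theta v_1/L$ agrees with $e^{-s^2}F/L$ at the zeros of $\Theta v_0/L$, counted with multiplicities. The function
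\[
h:=(F-e^{s^2}\Theta v_1)/\Theta v_0
\]
is then entire. It is rapidly decreasing, by the two assumed bounds and the inequality $\omega(t)\le|t|$. Since $h$ and $e^{s^2}$ lie in $\CL_0$, we obtain $F=h\,\Theta v_0+e^{s^2}\Theta v_1\in\Theta(E)$.
\end{proof}

\subsection{Two Mellin families}

In the notation of Section~\ref{sec:descent}, put
\[
\begin{array}{lll}
\oY(s,W):=\oZ(s,W^\downarrow,\mathbf 1),&\overline U:=\{\bar u_x\mid x\in\bk^n\},&\text{if }m=2n+1,\\[4pt]
\oY(s,W):=\oZ(s,\varsigma_{n-1}\cdot W^\downarrow,\mathbf 1),\quad&\overline U:=\Bigl\{\left[\begin{smallmatrix}1_{n-1}&0\\x&1\end{smallmatrix}\right]^\dag\Bigm| x\in\bk^{n-1}\Bigr\},\quad&\text{if }m=2n.
\end{array}
\]
We identify an element of $\overline U$ with its coordinate $x$. By Theorem~\ref{thm:main} and Lemma~\ref{lem:descent}, $\oY(\cdot,W)/L$ is entire. For large $\Re(s)$, the functional $\oY(s,\cdot)$ is a pointwise limit of integrals over compact sets, so it is continuous by the Banach--Steinhaus theorem. By the closed graph theorem, $W\mapsto\oY(\cdot,W)/L$ is continuous.

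Let $g\in G_n$, and assume that $g\in\diag(G_{n-1},1)$ if $m$ is even. Translating $W$ by $\diag(g,g,1)$, or by $g^\dag$ if $m$ is even, multiplies $\oY(s,W)$ by $\eta(g)|g|^{1-s}$. For $m\ge3$, take $g=\diag(a,1,\dots,1)$ with $a>0$ and $|a|=e^{-t}$, and twist the action by a character. This makes $(\CW,\oY)$ a Mellin family.

If $m$ is odd, \eqref{odd} reads
\begin{equation}\label{ZYodd}
\oZ(s,W,\kappa)=\oY(s,\kappa*W),\qquad\kappa\in\CS(\overline U).
\end{equation}
If $m$ is even, write $r=\diag(a^{-1}1_{n-1},1)\cdot a\left[\begin{smallmatrix}1_{n-1}&0\\x&1\end{smallmatrix}\right]$ in \eqref{even}. With $\chi_\pi$ the central character of $\pi$, we obtain
\[
\oZ(s,W,\phi)=\int_{\overline U}\oY(s,x\cdot W)\int_{\bk^\times}\phi(ax,a)\,(\chi_\pi\eta^{-n})(a)\,|a|^{ns}\od^\times a\od x.
\]
This has two consequences. First, for fixed $W$, the map $\phi\mapsto\oZ(\cdot,W,\phi)$ is a Mellin family, where $\BR$ acts on $\CS(\bk^n)$ by dilations twisted by a character. Second, for $h\in\CL_0$ and $\kappa\in\CS(\overline U)$ there is $\phi_{h,\kappa}\in\CS(\bk^n)$ such that
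\begin{equation}\label{ZYeven}
\oZ(s,W,\phi_{h,\kappa})=h(s)\oY(s,\kappa*W)\qquad\text{for all }W\in\CW.
\end{equation}
Indeed, write $h(s)=\int\beta(a)(\chi_\pi\eta^{-n})(a)|a|^{ns}\od^\times a$, with $\beta$ and its derivatives rapidly decreasing at $0$ and $\infty$. Then put $\phi_{h,\kappa}(ax,a):=\beta(a)\kappa(x)$, and extend by zero.

\begin{lem}\label{lem:inL}
All the integrals $\oZ(\cdot,W,\phi)$ lie in $\CL$. If $m\ge3$, then $\oY$ maps $\CW$ continuously into $\CL$, and its image contains $\CL_0$.
\end{lem}

\begin{proof}
The function $\oZ^\circ(\cdot,W,\phi)$ has finite order in vertical strips. This is shown in the proof of \cite[Lemma 5.1]{JLST}, by means of \cite[Proposition 2.8.1]{BP21}. For large $C$, the function $\oZ(\cdot,W,\phi)$ is bounded on the line $\Re(s)=C$ by (Z1). It has polynomial growth on $\Re(s)=-C$ by (Z1), (Z3) and Stirling's formula. By the Phragm\'en--Lindel\"of principle, it has polynomial growth at infinity in every vertical strip. For even $m$, \eqref{DM} now shows that it lies in $\CL$.

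Let $m\ge3$. By Lemma~\ref{lem:factor}, together with \eqref{ZYodd} or \eqref{ZYeven}, we have $h\oY(\cdot,W)\in\CL$ for all $h\in\CL_0$ and $W\in\CW$. So $\oY(\CW)\subset\CL$ by \eqref{DM}, and the continuity follows from the closed graph theorem. By \eqref{ZYodd}, this also proves the first assertion for odd $m$.

The space $\CW$ contains the Whittaker model of an irreducible generic representation. Hence $\CW_{m-1}$ contains $C_c^\infty(N_{m-1}\backslash G_{m-1},\psi_{m-1})$, by \cite[Proposition 5]{J10} and \cite{K15}. The domain of the integral $\oZ(s,\cdot,\mathbf 1)$ on $G_{m-1}$ is an orbit of an algebraic group in $N_{m-1}\backslash G_{m-1}$. It is thus a locally closed submanifold, and every compactly supported smooth section on it is the restriction of an element of $\CW_{m-1}$. Since $m\ge3$, the function $\log|g|$ is a surjective submersion from this orbit to $\BR$. Therefore $\oY(\CW)$ contains $\int\beta(t)e^{ts}\od t$ for every $\beta\in C_c^\infty(\BR)$. These functions generate $\CL_0$ as an $\CL_0$-module, by the Dixmier--Malliavin theorem for the action $h\mapsto e^{ts}h$.
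\end{proof}

\subsection{Proof of the surjectivity}

Fix $F\in\CL$. Let $\mathcal B\subset\CL$ be a bounded set containing $F$. Apply Lemma~\ref{lem:weight} to the functions on $\BR$ given by
\[
f_j(t):=\sup\{\,|F_1(s)|\mid F_1\in\mathcal B,\ |\Re(s)|\le j,\ \Im(s)=t\,\}\quad(|t|\ge t_0),
\]
and by $f_j(t):=0$ for $|t|<t_0$. Put $h(s):=e^{-\Omega(-\sqrt{-1}\,s)}$. In each vertical strip, $|h(s)|e^{\omega(\Im(s))}$ lies between two positive constants. In particular $h\in\CL_0$.

Suppose that $m$ is odd, and take $\mathcal B=\{F\}$. By \eqref{ZYodd} and Theorem~\ref{thm:main}, the functions $\oY(\cdot,W)/L$ have no common zero. By Lemma~\ref{lem:inL}, $h\in\oY(\CW)$. So $F\in\oY(\CW)$ by Proposition~\ref{prop:onto}. Lemma~\ref{lem:factor} and \eqref{ZYodd} then show that $F$ is a single integral.

Suppose that $m=2$, and take $\mathcal B=\{F\}$. Here $\oY(s,W)=W(1)$, and $\oZ(s,W,\phi)$ depends on $W$ only through $W(1)$. Fix $W$ with $W(1)=1$, and apply Proposition~\ref{prop:onto} to $\oZ(\cdot,W,\cdot)$ with $v_0=\phi_{h,1}$.

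It remains to treat $m=2n\ge4$. Write $\oZ^\flat:=\oZ/L$. We first show that there are $W_1,W_2\in\CW$ and $\phi_1,\phi_2\in\CS(\bk^n)$ such that
\[
\Delta(s):=\det\bigl[\oZ^\flat(s,W_i,\phi_j)\bigr]_{1\le i,j\le2}
\]
is not identically zero. Otherwise, for each $s$ with large real part, the distributions $\oZ(s,W,\cdot)$ on $\bk^n$ would form a line. This line is stable under $G_n$, so it is fixed pointwise by $\SL_n(\bk)$. Its elements are measures with no mass at $0$, and $\SL_n(\bk)$ is transitive on $\bk^n\setminus\{0\}$. So they are multiples of the Haar measure. This is impossible, because their degree of homogeneity varies with $s$.

The function $\Delta$ has countably many zeros. By Theorem~\ref{thm:main} and Baire's theorem, there is $W_3\in\CW$ such that $\oZ^\flat(z,W_3,\cdot)\ne0$ at every zero $z$ of $\Delta$. Take
\[
\mathcal B:=\{F\}\cup\{\,e^{-\|x\|}\oY(\cdot,x\cdot W_i)\mid x\in\overline U,\ i=1,2,3\,\}.
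\]
This set is bounded, since $\CW$ has moderate growth and $\oY$ is continuous. Let $\omega$ and $h$ be attached to it as above. By Lemmas~\ref{lem:inL} and \ref{lem:factor}, there are $W_0\in\CW$ and $\kappa\in\CS(\overline U)$ with $\kappa(x)=O(e^{-2\|x\|})$ and $\oY(\cdot,\kappa*W_0)=h$. For $i=1,2,3$, the choice of $\mathcal B$ gives $\oY(s,\kappa*W_i)=O(e^{-2\omega(\Im(s))})$ at infinity in vertical strips. For $c\in\BC^3$, put
\[
W_c:=W_0+c_1W_1+c_2W_2+c_3W_3.
\]
By \eqref{ZYeven}, for every $c$ we have
\begin{equation}\label{slow}
\oZ(s,W_c,\phi_{h,\kappa})=h(s)^2\,(1+o(1))
\end{equation}
as $|\Im(s)|\to\infty$ in every vertical strip.

The set of $c$ for which $\oZ^\flat(z,W_c,\cdot)=0$ at some $z\in\BC$ has measure zero. Indeed, for each of the countably many zeros $z$ of $\Delta$, this condition confines $c$ to a proper affine subspace, by the choice of $W_3$. If $\Delta(z)\ne0$, the equations $\oZ^\flat(z,W_c,\phi_1)=\oZ^\flat(z,W_c,\phi_2)=0$ determine $(c_1,c_2)$ as a holomorphic function of $(z,c_3)$. So the remaining $c$ lie in the image of a holomorphic map from an open subset of $\BC^2$ to $\BC^3$.

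Choose $c$ outside this set. In view of \eqref{slow}, Proposition~\ref{prop:onto} applies to the Mellin family $\phi\mapsto\oZ(\cdot,W_c,\phi)$ with $v_0=\phi_{h,\kappa}$. Hence $F=\oZ(\cdot,W_c,\phi)$ for some $\phi\in\CS(\bk^n)$. Together with Lemma~\ref{lem:inL}, this completes the proof of Theorem~\ref{thm:range}.

\end{document}
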